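\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\DeclareMathOperator{\per}{per}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\begin{document}
\title{Substring Complexity in\\ $\Oh(\tau)$ Space and $\Oh(n^2/\tau)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a read-only string of length $n$ with $d_k$ distinct substrings of length $k$, we study how to compute the compressibility measure $\delta=\max_k d_k/k$ with little memory. Linear time is possible in linear space. Bernardini, Fici, Gawrychowski and Pissis [ISAAC'23] set the goal of $\Ot(n^2/\tau)$ time in $\Oh(\tau)$ space and reached it, with $\Ot(\tau)$ space, for $\tau\ge\sqrt n$. Below this threshold they need $\Ot(n^3/\tau^2)$ time, which is cubic for constant space. We settle the problem with a deterministic algorithm that takes $\Oh(n^2/\tau)$ time and $\Oh(\tau)$ space for every $1\le\tau\le n$. Its comparison-based version is optimal up to a factor $n^{o(1)}$. One more logarithmic factor yields all of $d_1,\ldots,d_n$, and a randomized variant is faster on compressible strings. We also prove that any RAM algorithm writing $d_1,\ldots,d_n$ in order with $\Oh(\tau)$ space needs $\Omega(n^{3/2}/(\tau\log n))$ time, even for binary strings.
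\end{abstract}

\section{Introduction}
The \emph{substring complexity} of a string $T$ of length $n$ is the sequence $d_1,\ldots,d_n$, where $d_k$ counts the distinct substrings of $T$ of length $k$. Its normalized maximum $\delta=\max_k d_k/k$~\cite{RRRS,CEKNP} is a standard measure of repetitiveness. Up to polylogarithmic factors it determines the size of the Lempel--Ziv parse, of the smallest grammar and of the run-length Burrows--Wheeler transform~\cite{KNP,KK}.

The usual way to compute $\delta$ takes $\Oh(n)$ time and $\Oh(n)$ space\footnote{Space is counted in words of $\Theta(\log n)$ bits and excludes the read-only input and the write-only output. The notation $\Ot$ hides factors polylogarithmic in $n$.}~\cite{CEKNP}. This is a drawback, since one typically asks for $\delta$ when the string is too large to be indexed without compression. Less space is enough if $T$ has few runs~\cite{KI}, if its Burrows--Wheeler transform has few runs~\cite{Fischer}, or if an approximation is acceptable~\cite{Becker}.

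Bernardini et al.~\cite{BFGP} asked how fast the exact value can be computed within a prescribed budget of $\Oh(\tau)$ words. They showed that comparison-based algorithms need $\Omega(n^{2-o(1)}/\tau)$ time and posed the challenge of achieving $\Ot(n^2/\tau)$ time, in any model. They gave a word-RAM algorithm with $\Ot(n^2/\tau)$ time and $\Ot(\tau)$ space for $\tau\ge\sqrt n$.\footnote{This result is quoted in~\cite{Fischer} without the condition $\tau\ge\sqrt n$, which is part of its statement in~\cite{BFGP}.} For smaller $\tau$, the best bound we know of is their comparison-based one, $\Oh(n^3\log(2\tau)/\tau^2)$.

\subsection{Our Results}
We close this gap. Unless we say otherwise, the model is the word RAM and the letters are integers bounded by $n^{\Oh(1)}$, stored one per word. The value $\delta$ is returned as a fraction.

\begin{theorem}\label{thm:main}
For every $1\le\tau\le n$, the measure $\delta$ can be computed deterministically in $\Oh(n^2/\tau)$ time and $\Oh(\tau)$ space. If letters can only be compared, $\Oh(n^2\log(2\tau)/\tau)$ time suffices.
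\end{theorem}
For $\tau<\sqrt n$ this improves on~\cite{BFGP} by a factor of order at least $n/\tau$. For larger $\tau$ it removes the polylogarithmic factors from both time and space. The second bound matches the comparison lower bound up to a factor $n^{o(1)}$. With $\tau=1$ the algorithm only tests letters for equality.

\begin{corollary}\label{cor:const}
The measure $\delta$ can be computed in $\Oh(n^2)$ time and constant space over any alphabet whose letters can be tested for equality.
\end{corollary}
In that model the bound is optimal for any amount of space: $\delta=n$ holds exactly when all letters differ, and verifying this takes $\binom n2$ tests.

Our starting point is the algorithm of Kociumaka, Starikovskaya and Vildh{\o}j~\cite{KSV} for the longest common substring. It first uses constant-space pattern matching to confine the answer to a range of $\tau$ lengths. Candidates that start close together then share a long \emph{core}, so only their flanks need exact treatment. For $\delta$ we have to visit many ranges of lengths. Bernardini et al.\ spend one core on every $\tau$ positions in every range, which amounts to $(n/\tau)^2$ passes over $T$. We let one core serve $\Theta(k)$ positions for lengths around $k$. There is no room to store a value for each of these positions, so we approximate the values first and refine only those that may fall into the current range. In total, $\Oh(n/\tau)$ passes suffice. The same algorithm can produce the whole sequence.

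\begin{theorem}\label{thm:all}
For every $1\le\tau\le n$, the values $d_1,\ldots,d_n$ can be written in order, deterministically, in $\Oh((n^2/\tau)\log(2n/\tau))$ time and $\Oh(\tau)$ space.
\end{theorem}

On compressible strings we can go below $n^2/\tau$ with the help of randomization.

\begin{theorem}\label{thm:adaptive}
For every $1\le\tau\le n$, using $\Oh(\tau)$ space and with high probability, one can compute $\delta$ in time
$\Ot\big(n+n\delta/\tau+n\min(\delta^2,n)/\tau^2\big)$
and write $d_1,\ldots,d_n$ in order in time $\Ot(n+n\delta^2/\tau^2)$.
\end{theorem}
For instance, $\delta\le n/\tau$ gives time $\Ot(n+n^2/\tau^2)$ for the first task. Near-linear time in $\Ot(\delta)$ space can also be assembled from~\cite{FGGK,KK,Fischer}; what the theorem adds is a trade-off for all smaller budgets.

Our last result is a lower bound that does not restrict how letters are handled.

\begin{theorem}\label{thm:lower}
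Let $4\le\Delta\le\sqrt n$. Suppose that a RAM algorithm, deterministic or randomized with error at most $1/3$, uses $\Oh(\tau)$ space and writes $d_1,\ldots,d_n$ in order for every binary string of length $n$ with $\delta\le\Delta$. Then its worst-case running time is $\Omega(n\Delta/(\tau\log n))$.
\end{theorem}
Together with Theorem~\ref{thm:adaptive}, this shows that the space needed to write the sequence in near-linear time for such strings is $\Delta$, up to polylogarithmic factors.

\section{Upper Bounds}
We write $[i..j)$ for $\{i,\ldots,j-1\}$, use other brackets analogously, and let $T[i..j)$ be the corresponding fragment of $T$. The shortest period of a string $Q$ has length $\per(Q)$. Logarithms are binary, and $n$ is assumed to be large enough.

A fragment is \emph{old} if it is empty or also occurs at an earlier position. Every subfragment of an old fragment is old. Let $\lambda(i)$ be the length of the longest old fragment starting at $i$ (the \emph{longest previous factor}), and let $e(i)=i+\lambda(i)$. The function $e$ is nondecreasing. A position $i\ge2$ is \emph{irreducible} if $e(i)>e(i-1)$. We put $c_k=|\{i:\lambda(i)\ge k\}|$.

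\paragraph{Classic solution.}
Counting each substring at its leftmost occurrence gives
\begin{equation}\label{eq:dk}
d_k=n-k+1-c_k\qquad(1\le k\le n).
\end{equation}
For a string whose letters can be sorted in linear time, the array $\lambda$ can be built in linear time and space~\cite{KSB,CI}, and its histogram yields all $d_k$. Our task is to find this histogram without storing the array. We use two simple facts.

\begin{fact}\label{fct:few}
For every $k\ge1$, at most $2\delta k$ positions satisfy $\lambda(i)<k$.
\end{fact}
\begin{proof}
Note that $\delta\ge1$. For $k\le n$ the count is $n-c_k=d_k+k-1\le2\delta k$. For $k>n$ it is $n$.
\qed
\end{proof}

\begin{fact}\label{fct:stop}
Let $\delta_K=\max_{k\le K}d_k/k$. If $K\delta_K\ge n$, then $\delta=\delta_K$. Otherwise $K<n/\delta$.
\end{fact}
\begin{proof}
Every $k>K$ has $d_k/k<n/K$, so $\delta=\delta_K$ or $\delta_K<\delta<n/K$. Both claims follow.
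\qed
\end{proof}

\subsection{Previous Factors in Constant Space}
The algorithm of Galil and Seiferas~\cite{GS} reports all occurrences of a pattern in a text in linear time and constant space, using only equality tests on letters. The two lemmas below have the same property. The first one approximates $\lambda$.

\begin{lemma}\label{lem:approx}
Given a position $a$, we can find in $\Oh(n)$ time and constant space the largest power of two $L\le\lambda(a)$, with $L=0$ if $\lambda(a)=0$.
\end{lemma}
\begin{proof}
For $L=1,2,4,\ldots$ with $a+L\le n+1$, let $j_L$ be the leftmost occurrence of $T[a..a+L)$. Then $\lambda(a)\ge L$ iff $j_L<a$. Put $j_{1/2}=1$. As $j_L\ge j_{L/2}$, we search from $j_{L/2}$ onwards in fragments of length $2L$, shifting by $L$ each time. This takes $\Oh(L+j_L-j_{L/2})$ time, and these costs sum to $\Oh(n)$.
\qed
\end{proof}

The second lemma measures the flanks of all earlier occurrences of a core. As in~\cite{KSV}, occurrences that overlap heavily are handled through periodicity.

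\begin{lemma}\label{lem:scan}
Let $Q=T[z..z+h)$ with $h\ge1$. For an occurrence $j<z$ of $Q$, let $l_j$ be the length of the longest common suffix of $T[1..j)$ and $T[1..z)$, and let $r_j$ be the length of the longest common prefix of $T[j+h..n]$ and $T[z+h..n]$, both capped at $4h$. All pairs $(z-l_j,\,z+h+r_j)$ can be reported in $\Oh(n)$ time and constant space.
\end{lemma}
\begin{proof}
We cut $[1..z)$ into chunks of $\lceil h/2\rceil$ positions and spend $\Oh(h)$ time on each. Pattern matching finds the first, second and last occurrence starting in the chunk. A single occurrence is extended letter by letter.

Suppose there are occurrences $j_1<\cdots<j_t$ with $t\ge2$, and let $p=\per(Q)$. The distance $j_t-j_1<h/2$ is a period of $Q$, as is the distance between any two of the occurrences. By the periodicity lemma~\cite{FW} all these distances are multiples of $p$. The occurrences $j_1$ and $j_t$ overlap by more than $p$, so $T[j_1..j_t+h)$ has period $p$. Hence the occurrences are exactly $j_1,j_1+p,\ldots,j_t$, and $p=j_2-j_1$.

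For an occurrence $j$ of $Q$, let $\beta_j$ be the number of letters after it that continue the period $p$, capped at $4h$. We compute $\beta_z$ directly. We also find the largest $y\le\min(n+1,j_t+5h)$ such that $T[j_1..y)$ has period $p$. Then $\beta_j=\min(4h,y-j-h)$ for every occurrence $j$ in the chunk.

If $\beta_j\ne\beta_z$, then $r_j=\min(\beta_j,\beta_z)$, since after that many letters exactly one of the two fragments continues the period. If $\beta_j=\beta_z=4h$, then $r_j=4h$. The remaining case $\beta_j=\beta_z<4h$ arises for at most one $j$ in the chunk, and there we compare letter by letter. The values $l_j$ are obtained symmetrically.
\qed
\end{proof}

\subsection{Counting Irreducible Positions}
Exact values of $\lambda$ will be paid for by irreducible positions, so we need to know that there are few of them. The proof adapts the charging arguments used for irreducible LCP values in~\cite{KMP,KK}.

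\begin{lemma}\label{lem:irr}
For every integer $K\ge1$, the number of irreducible positions $i$ with $K\le\lambda(i)<2K$ is $\Oh(\min(\delta,n/K)\log^2n)$.
\end{lemma}
\begin{proof}
Let $T[0]=\#$ and $T[n+1]=\$$ be new letters. The \emph{forward trie} stores the strings $T[p..n+1]$ and the \emph{backward trie} stores the reverses of $T[0..p)$, for $p\in[1..n]$. Thus every $p$ has a root-to-leaf path in both tries. At each inner node, we call one edge to a child with the most leaves \emph{heavy} and the other edges \emph{light}. A path has at most $\log n$ light edges.

Let $C$ be the set of positions $p$ such that some position $p^*\in(p-K..p]$ has $\lambda(p^*)<2K$. If $p\in C$ and $p>K$, then $e(p-K)\le e(p^*)<p+2K$, so $\lambda(p-K)<3K$. Fact~\ref{fct:few} gives $|C|\le\min(n,7\delta K)$.

Consider a position $i$ as in the statement. Let $U=T[i..e(i))$ and let $j<i$ be the leftmost occurrence of $U$, so that $\lambda(j)<|U|<2K$. We have $T[j+|U|]\ne T[i+|U|]$ by the maximality of $U$, and $T[j-1]\ne T[i-1]$ because $i$ is irreducible. For $t\in[0..K)$, the positions $p=i+t$ and $p'=j+t$ belong to $C$. Their paths separate at a node of depth $t$ in the backward trie and at a node of depth $|U|-t$ in the forward trie. We charge the pair $(i,t)$ by the first rule that applies.
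\begin{enumerate}[(a)]
\item If the backward path of $p$ leaves its separation node by a light edge, we charge $p$ together with this edge. They determine $t$ and $i=p-t$.
\item If the forward path of $p$ does so, we charge $p$ together with that edge. They determine $e(i)=p+|U|-t$. Since $e$ is injective on irreducible positions, they determine $i$ and $t$.
\item Otherwise both paths of $p'$ leave by light edges, and we charge $p'$ together with these two edges. They determine $t$, $j$ and $U$. They also determine $T[e(i)]$, which labels the heavy edge at the forward separation node. Finally, $i$ is the leftmost occurrence of $U\,T[e(i)]$ in $T\$$.
\end{enumerate}
No object is charged twice, so there are at most $|C|(2\log n+\log^2n)$ pairs $(i,t)$. Dividing by $K$ completes the proof.
\qed
\end{proof}

\subsection{An $\Oh(\tau)$-Space and $\Oh(n^2/\tau)$-Time Solution}
We round $\tau$ down to a power of two and compute the numbers $c_k$ in increasing order of $k$. We begin with lengths up to $2\tau$, where we assume for now that the alphabet has constant size; Section~\ref{ss:large} lifts this assumption. Longer lengths are then handled with equality tests alone.

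\subsubsection*{Case $k\le2\tau$.}
This case follows~\cite{KSV,BFGP}. For each $a\equiv1\pmod\tau$ we compute $\min(\lambda(i),2\tau)$ for all positions $i\in[a..a+\tau)$. Let $X$ be the fragment $T[a-2\tau..a+3\tau)$, clipped to $T$. Let $Y$ range over the empty string and the fragments $T[t..t+3\tau)$ with $t\equiv1\pmod\tau$ and $t+3\tau\le a$. For each $Y$ we build the array of longest previous factors of $Y\#X$ in $\Oh(\tau)$ time, and for each $i$ we keep the largest value seen at the copy of $i$ in $X$.

This value is at most $\lambda(i)$, since each match corresponds to an occurrence starting before $i$. It is at least $\min(\lambda(i),2\tau)$, since an occurrence of length at most $2\tau$ starting before $i$ lies within $X$ or within some $Y$. A histogram of the capped values gives $c_1,\ldots,c_{2\tau}$. We spend $\Oh(n)$ time for each $a$, so $\Oh(n^2/\tau)$ in total.

\subsubsection*{General case.}
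We process the \emph{scales} $K=2\tau,4\tau,\ldots$ with $K<n$. Scale $K$ covers the lengths in $(K..2K]$ and is divided into $K/\tau$ \emph{bands} $(\ell..\ell+\tau]$, where $\ell$ is a multiple of $\tau$. The bands are processed one after another, with a counter for each $c_k$ in the current band.

Let $h=K/2$. A \emph{block} is an interval $[a..a+h)$ with $a\equiv1\pmod h$ and $a+K\le n+1$. Its \emph{core} is $T[a+h..a+K)$, and a \emph{scan} of the block is one run of Lemma~\ref{lem:scan} on its core. For $i\in[a..a+h]$ we define
\[f(i)=\min\big(\max(e(i),a+K),\,a+3K\big).\]
If $i$ is in the block and $k\in(K..2K]$, then $a+K<i+k<a+3K$. Therefore $\lambda(i)\ge k$ iff $f(i)\ge i+k$.

\begin{observation}\label{obs:f}
For $i\in[a..a+h]$, the value $f(i)$ is the maximum of $a+K$ and all $y$ such that the scan reports a pair $(x,y)$ with $x\le i$.
\end{observation}
\begin{proof}
For such a pair, $T[x..y)$ is old and $y\le a+3K$, so $f(i)\ge y$. Conversely, if $f(i)>a+K$, then $T[i..f(i))$ is old and contains the core. An earlier occurrence of this fragment contains an earlier occurrence of the core, whose pair has $x\le i$ and $y\ge f(i)$.
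\qed
\end{proof}

The next lemma is the main step. Up to the cost of irreducible positions, it handles a block with a constant number of scans per band on average, even if the block is much longer than $\tau$.

\begin{lemma}\label{lem:block}
The contribution of a block to the counters of a given band can be computed in $\Oh(\tau)$ space. Summed over all bands of scale $K$, the time is
$\Oh\big(n\cdot\frac K\tau\cdot(1+\pi/\log^2n)\big)$,
where $\pi$ is the number of irreducible positions $i$ in the block with $K/2\le\lambda(i)<4K$.
\end{lemma}
\begin{proof}
Let $B$ be the largest power of two not exceeding $\log n$. Put $s_1=\max(\tau,h/B)$ and $s_2=\max(\tau,h/B^2)$. For $r=1,2$ we partition the block into \emph{cells} of level $r$, which are intervals of length $s_r$. The \emph{children} of the block are the cells of level~1, and the children of a cell of level~1 are the cells of level~2 inside it. There are at most $B$ children in either case.

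With respect to the band $(\ell..\ell+\tau]$, a cell $[u..v)$ is
\begin{itemize}
\item \emph{high} if $f(u)\ge v+\ell+\tau$,
\item \emph{low} if $f(v)\le u+\ell$, and
\item \emph{critical} otherwise.
\end{itemize}
Since $f$ is nondecreasing, a high cell contributes $v-u$ to every counter of the band, and a low cell contributes nothing.

\smallskip\noindent\emph{Classifying cells.}
One scan classifies all children of the block or of a cell. By Observation~\ref{obs:f}, a child $[u..v)$ is high iff some reported pair has $x\le u$ and $y\ge v+\ell+\tau$. It is not low iff some pair has $x\le v$ and $y>u+\ell$. For a fixed pair, each of these conditions selects a contiguous range of children. We add these two ranges to two masks of $B$ bits in constant time.

We classify the children of the block, and then the children of each critical cell of level~1 in turn. High cells are added to the counters. It remains to resolve the critical cells $[u..v)$ of level~2 that we meet. Write $s=s_2$.

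\smallskip\noindent\emph{Resolving a cell when $s=\tau$.}
We initialize an array indexed by $[u..v)$ with $a+K$ and run one scan. For each pair with $x<v$, we raise the entry at $\max(x,u)$ to $y$ if it is smaller. Prefix maxima then give $f$ on the whole cell. A histogram of the values $f(i)-i$, clamped to $[\ell..\ell+\tau]$, updates the counters in $\Oh(\tau)$ time.

\smallskip\noindent\emph{Resolving a cell when $s>\tau$.}
For $i\in[u..v)$ let
\[g(i)=\min\big(\max(f(i),u+\ell),\,v+\ell+\tau\big).\]
For $k$ in the band we have $u+\ell<i+k<v+\ell+\tau$, so $\lambda(i)\ge k$ iff $g(i)\ge i+k$. We go from left to right through the maximal intervals $[i..i')$ on which $g$ is constant. Given $i$, one scan finds $g(i)$. If $g(i)=v+\ell+\tau$, then $i'=v$. Otherwise a second scan finds $i'$ as the minimum of $v$ and all $x$ in pairs with $y>g(i)$. The interval contributes to $c_k$ the number of its elements not exceeding $g(i)-k$, so the counters are updated in $\Oh(\tau)$ time.

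\smallskip\noindent\emph{Analysis.}
Each scan and the work that follows it take $\Oh(n)$ time, so it suffices to count scans. A cell $[u..v)$ of level $r$ is critical only if
\[f(u)-v-\tau<\ell<f(v)-u.\]
As $s_r\ge\tau$, this holds for at most $(f(v)-f(u)+3s_r)/\tau$ multiples $\ell$ of $\tau$. Over the cells of one level, these bounds telescope to at most $(2K+3h)/\tau$. So $\Oh(K/\tau)$ scans pay for all classifications, for the cells resolved with $s=\tau$, and for the first and last interval of the cells resolved with $s>\tau$.

Any other interval starts at a position $i$ with
$u+\ell\le g(i-1)<g(i)<v+\ell+\tau$.
Neither clamping is active at $i$, so $e(i)=g(i)$. Moreover, $g(i-1)\ne g(i)$ implies that $i$ is irreducible. It follows that
\[\ell-s<\lambda(i)<\ell+s+\tau.\]
In particular $i$ is one of the $\pi$ positions in the statement. For a fixed $i$, these inequalities hold in $\Oh(s/\tau)$ bands. Here $s=h/B^2$, so these intervals need $\Oh(\pi K/(\tau\log^2n))$ scans in total.
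\qed
\end{proof}

Applying Lemma~\ref{lem:block} to all blocks would cost $\Oh(n^2/\tau)$ time per scale. To make the costs of the scales geometric, we jump over long old fragments. The count of jumps resembles the bound on the Lempel--Ziv parse in terms of $\delta$~\cite{RRRS,KNP}.

\begin{lemma}\label{lem:scale}
The values $c_k$ for $k\in(K..2K]$ can be produced in order in $\Oh(\tau)$ space and $\Oh\big(\frac n\tau\min(\sqrt{\delta nK},\,n)\big)$ time.
\end{lemma}
\begin{proof}
For each band we start at $a=1$ and repeat the following step while $a+K\le n+1$. We compute $L$ by Lemma~\ref{lem:approx}.
\begin{itemize}
\item If $L\ge4K$, all $i\in[a..a+L/2)$ have $\lambda(i)>L/2\ge2K$. We add $L/2$ to every counter and advance $a$ by $L/2$.
\item Otherwise we apply Lemma~\ref{lem:block} to $[a..a+h)$ and advance $a$ by $h$.
\end{itemize}
Both kinds of step preserve $a\equiv1\pmod h$. Positions left at the end have $\lambda(i)<K$ and contribute nothing. Note that all bands use the same sequence of steps.

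The length $D$ of a step is a power of two with $K/2\le D\le n$, and in both cases $\lambda(a)<8D$. For every step of length $D$ except the first one, the interval $(a-D..a]$ lies within $T$, and its positions have $\lambda(i)<9D$ because $e(i)\le e(a)$. These intervals are disjoint. By Fact~\ref{fct:few}, there are $\Oh(\min(\delta,n/D))$ steps of length $D$.

Let $\mu=\min(\sqrt{\delta n/K},\,n/K)$. Since $\min(\delta,n/D)\le\sqrt{\delta n/D}$, summing over $D$ gives $\Oh(\mu)$ steps. By Lemma~\ref{lem:irr}, the numbers $\pi$ of all blocks add up to $\Oh(\mu\log^2n)$. Hence Lemmas~\ref{lem:approx} and~\ref{lem:block} take $\Oh(n\mu K/\tau)$ time over all bands, as claimed.
\qed
\end{proof}

There are $\Oh(\log(2n/\tau))$ scales, each taking $\Oh(n^2/\tau)$ time. By~\eqref{eq:dk}, running all of them gives the bound of Theorem~\ref{thm:all}.

To compute $\delta$, we maintain the largest ratio $d_k/k$ seen so far, and we stop before scale $K$ if $K\delta_K\ge n$. By Fact~\ref{fct:stop} the answer is correct and only scales $K<n/\delta$ are run. Their total time is
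\[\sum_{K<n/\delta}\Oh\Big(\frac n\tau\sqrt{\delta nK}\Big)=\Oh(n^2/\tau),\]
where $K$ ranges over powers of two.

\subsection{Large Alphabets}\label{ss:large}
The alphabet matters only when we build the arrays for $Y\#X$ in the case $k\le2\tau$. We treat it as in~\cite{KSV}. If $\tau>\sqrt n$, the letters are bounded by $\tau^{\Oh(1)}$ and radix sort ranks them in $\Oh(\tau)$ time.

Otherwise we rename the letters of $X$ to integers in $[1..|X|]$ and replace all other letters, including $\#$, by $0$. This does not change the values at positions of $X$. The renaming is stored in a static dictionary of linear size with constant lookup time, which can be built deterministically in $\Oh(\tau\log(2\tau))$ time~\cite{Ruzic}. We need one dictionary for each $X$, so the extra time is $\Oh(n\log(2\tau))$. This is $\Oh(n^2/\tau)$ for $\tau\le\sqrt n$.

In the comparison model we sort the letters of $X$ and rename by binary search, at a cost of $\Oh(\log(2\tau))$ per letter. For $\tau=1$ the string $X$ has constant length and equality tests suffice. We have proved Theorem~\ref{thm:all}, Corollary~\ref{cor:const} and the main result.

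\begin{restated}{thm:main}
For every $1\le\tau\le n$, the measure $\delta$ can be computed deterministically in $\Oh(n^2/\tau)$ time and $\Oh(\tau)$ space. If letters can only be compared, $\Oh(n^2\log(2\tau)/\tau)$ time suffices.
\end{restated}

\subsection{Compressible Strings}
A \emph{piece} is a maximal interval on which $e$ is constant. It starts at position~1 or at an irreducible position. Only $d_1\le\delta$ positions have $\lambda(i)=0$. So Lemma~\ref{lem:irr} shows that there are $\Ot(\delta)$ pieces, and that the values of $\lambda$ at their first positions sum to $\Ot(n)$.

We use the following result of Fischer, Gagie, Gawrychowski and Kociumaka~\cite{FGGK}. Given $s$ read-only patterns of total length $m$, their leftmost occurrences in $T$ can be found, with high probability, in $\Oh(n\log n+m)$ time and $\Oh(s)$ space. The error probability can be made any inverse polynomial in $n$, so we assume below that no call fails.

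\begin{lemma}\label{lem:pieces}
All pieces, with their values of $e$, can be listed in $\Ot(n\lceil\delta/\tau\rceil)$ time and $\Oh(\tau)$ space.
\end{lemma}
\begin{proof}
We can evaluate $\lambda$ at $\Oh(\tau)$ positions simultaneously, by doubling followed by binary search. This takes $\Oh(\log n)$ calls to~\cite{FGGK}, in which position $i$ supplies a pattern of length at most $2\lambda(i)+1$. The time is $\Ot(n)$ provided that the values being computed sum to $\Ot(n)$.

It suffices to find, in $\Ot(n)$ time, the first $\tau$ irreducible positions after a given position $z$, or all of them if there are fewer. We keep at most $\tau$ disjoint intervals $(u..v]$ with $e(u)<e(v)$, along with these two values. Initially there is only $(z..n]$, unless $e(z)=e(n)$ and we are done. In each round we evaluate $e$ at the midpoints of the intervals of length at least two and halve these intervals. We discard those with equal values at both ends and retain the leftmost $\tau$ of the rest. Each retained interval contains an irreducible position, so none of the first $\tau$ is lost. After $\lceil\log n\rceil$ rounds all intervals are singletons.

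A piece contains at most two midpoints of one round. If it contained three, the interval $(u..v]$ of the middle one would have $e(u)=e(v)$. Since $\lambda$ decreases along a piece, the values at the midpoints sum to $\Ot(n)$, and a round takes $\Ot(n)$ time.
\qed
\end{proof}

On a piece $[i..i')$, the function $\lambda$ takes every value from $\lambda(i'-1)$ to $\lambda(i)$ once. Therefore
\[n-c_k=\sum_{[i..i')}\Big(\max\big(0,k-\lambda(i'-1)\big)-\max\big(0,k-\lambda(i)-1\big)\Big).\]
Each piece thus gives two \emph{breakpoints} in $[0..n]$, at which the slope of this function changes by $+1$ and by $-1$. As in~\cite{KI,Fischer}, we sweep over $k$ while maintaining the value and the slope.

We fetch the breakpoints in batches. For one batch we list all pieces by Lemma~\ref{lem:pieces}. A balanced search tree keeps the $\tau$ smallest distinct breakpoints not yet swept, each with its total change of slope. An evicted breakpoint never returns, so the final totals are correct. There are $\Ot(\lceil\delta/\tau\rceil)$ batches, which yields $d_1,\ldots,d_n$ in $\Ot(n\lceil\delta/\tau\rceil^2)$ time.

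If only $\delta$ is wanted, we test the condition of Fact~\ref{fct:stop} after each batch. Every full batch advances the sweep by at least $\tau$, so we stop within $\Oh(1+n/(\delta\tau))$ batches. The time becomes
\[\Ot\Big(n\Big\lceil\frac\delta\tau\Big\rceil\Big\lceil\frac{\min(\delta,n/\delta)}\tau\Big\rceil\Big)=\Ot\Big(n+\frac{n\delta}\tau+\frac{n\min(\delta^2,n)}{\tau^2}\Big).\]
This proves Theorem~\ref{thm:adaptive}.

\section{A Time-Space Trade-Off Lower Bound}
We use the method of Borodin and Cook~\cite{BC}: a short computation is so unlikely to produce a long stretch of correct output that a union bound over all memory states is possible. Our strings hide pairs of ones among zeros, and their substring complexity lists the distances within the pairs in sorted order.

\paragraph{Branching Programs.}
Take an algorithm as in Theorem~\ref{thm:lower}. We may assume that it runs for at most $n^2$ steps. Once its random bits are fixed, it becomes a \emph{branching program}, an acyclic graph whose nodes are pairs of a step number and a memory state. Each node reads one letter of $T$, the letter selects an outgoing arc, and an arc writes at most one value. The program has at most $2^S$ nodes for some $S=\Oh(\tau\log n)$ with $S\ge\log n$.

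\paragraph{Hard Strings.}
Let $m=\lceil\Delta/32\rceil$ and $M=32\lfloor n/(288m)\rfloor$. For large $n$ we have $M\ge16m$ and $n/18\le mM\le n/9$. Let $E_p$ be the binary string of length $M$ whose only one is at position $p$. Choose $p_1,q_1,\ldots,p_m,q_m\in[1..M]$ independently and uniformly, and let $T$ be
\[0^{2M}\,1\,0^{2M}\;\prod_{t=1}^m\big(E_{p_t}E_{q_t}0^{2M}\big),\]
padded with zeros to length $n$. The $2m$ fragments $E_{p_t}$ and $E_{q_t}$ are called \emph{slots}. As $T$ has $2m+1$ ones, $d_k\le1+(2m+1)k$, and so $\delta\le2m+2\le\Delta$. Let $g_t=M+q_t-p_t$ be the distance within the $t$-th pair, and let $G=\{g_1,\ldots,g_m\}$.

\begin{lemma}\label{lem:second}
For $2\le k<2M$, the value $d_{k+1}-2d_k+d_{k-1}$ is $1$ if $k\in G$ and $0$ otherwise.
\end{lemma}
\begin{proof}
A substring of length $k\le2M$ contains no one, a single one, or the two ones of a pair. The string $0^k$ occurs, and so do all $k$ strings with a single one. Each $g\in G$ gives $\max(0,k-g)$ strings with two ones. Hence $d_k=1+k+\sum_{g\in G}\max(0,k-g)$, and the claim follows.
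\qed
\end{proof}

Let $H=mM/32$. For an interval $J$ of lengths, we say that a node \emph{solves} $J$ on $T$ if the program, started at this node, writes at least $|J|$ values within $H$ steps and the first $|J|$ of them are the values $d_k$, $k\in J$, in order.

\begin{lemma}\label{lem:short}
Let $J\subseteq(M..5M/4]$ be an interval of $\rho+2$ lengths, $\rho\ge1$. A fixed node solves $J$ with probability at most $3\cdot2^{-\rho m/(16M)}$.
\end{lemma}
\begin{proof}
Follow the program for $H$ steps. A slot is \emph{open} until its one is read, which we call a \emph{hit}, or until $M/4$ distinct positions in it have been read. In the latter case we disclose the position of its one. Conditioned on everything read or disclosed, the ones in the open slots are independent, and each is uniform on more than $3M/4$ unread positions.

So every step is a hit with conditional probability at most $4/(3M)$. With $u=\lceil m/4\rceil$, the probability of at least $u$ hits is at most
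\[\binom Hu\Big(\frac4{3M}\Big)^u\le\Big(\frac{3H}u\cdot\frac4{3M}\Big)^u=\Big(\frac m{8u}\Big)^u\le2^{-m/4}.\]
At most $4H/M=m/8$ slots are disclosed. Hence, except with probability $2^{-m/4}$, at least $m/2$ pairs end with both slots open.

Fix a history of this kind in which at least $|J|$ values are written. Let $I$ be $J$ without its endpoints, and let $Z\subseteq I$ be the set of lengths at which the written values have second difference $1$. By Lemma~\ref{lem:second}, solving $J$ requires $Z=G\cap I$.

Suppose that $|Z|\le\rho/2$. Consider a pair $t$ with both slots open and a length $g\in I$. At least $3M/4$ choices of $(p_t,q_t)$ give $g_t=g$, and the history excludes at most $M/2$ of them. So $g_t=g$ has conditional probability at least $1/(4M)$. All these pairs must avoid $I\setminus Z$, which happens with conditional probability at most
\[\Big(1-\frac\rho{8M}\Big)^{m/2}\le2^{-\rho m/(16M)}.\]

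If $|Z|>\rho/2$, solving $J$ requires $|G\cap I|>\rho/2$. We bound this event without conditioning. Each $g_t$ takes any given value with probability at most $1/M$, so $j$ given lengths all lie in $G$ with probability at most $(m/M)^j$. A union bound over the subsets of $I$ gives $2^\rho(m/M)^{\rho/2}\le2^{-\rho}$.

Since $\rho\le M$ and $m\le M$, each of the three probabilities is at most $2^{-\rho m/(16M)}$.
\qed
\end{proof}

We can now finish the proof. Fix the random bits so that the program is correct with probability at least $2/3$ over $T$. Put $\rho=\lceil16(2S+3)M/m\rceil$, and choose $r=\lfloor M/(4(\rho+2))\rfloor$ disjoint intervals of $\rho+2$ lengths in $(M..5M/4]$. If $r=0$, then $m=\Oh(S)$, and the $n$ steps needed to write the output already give the bound $\Omega(nm/S)$.

Otherwise $r=\Omega(m/S)$. There are at most $2^S$ nodes and $r\le n\le2^S$ intervals. By Lemma~\ref{lem:short}, the probability that some node solves some interval is at most $2^{2S}\cdot3\cdot2^{-2S-3}=3/8<2/3$. So there is a string on which the program is correct and no node solves any interval. On this string, writing the values of each interval spans more than $H$ steps, and these spans are disjoint. The running time is at least $rH=\Omega(nm/S)$. As $m=\Theta(\Delta)$ and $S=\Oh(\tau\log n)$, this is $\Omega(n\Delta/(\tau\log n))$, which proves Theorem~\ref{thm:lower}.

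\section{Conclusions}
In the comparison model, the time-space trade-off for $\delta$ is now known up to a factor $n^{o(1)}$ for every amount of space. In the word RAM we have no matching lower bound, and Theorem~\ref{thm:lower} concerns the whole sequence rather than the single value $\delta$. A polynomial improvement of Theorem~\ref{thm:main} would carry over to counting distinct elements, by the reduction in~\cite{BFGP}. For the whole sequence, the time-space product lies between $n^{3/2}$ and $n^2$, up to logarithmic factors. Lemma~\ref{lem:irr} implies that the sequence has only $\Ot(\sqrt n)$ distinct breakpoints, so arguments that count output are unlikely to raise the lower bound. We also leave open whether the logarithm in Theorem~\ref{thm:all} can be removed.

\end{document}
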